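\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\om{\omega}\def\PD{\mathrm{PD}}\def\mfi{\mathfrak i}
\def\wh{\widehat}\def\wt{\widetilde}\def\ov{\overline}

\begin{document}
\title{Positivity of symplectic divisors\\ and Riemann's bilinear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of log pseudo-holomorphic curves starts from a normal crossings symplectic divisor, but in high dimensions little is known about which cohomology classes contain one. We prove a positivity theorem for symplectic divisors that holds in every dimension and is not detected by Gromov--Witten invariants. On a linear symplectic torus of dimension $2n$, it says that the class $a$ of a divisor satisfies $(\om+ta)^n>0$ for all $t\geq0$. This is a symplectic form of Riemann's positivity relation. For nondegenerate rational classes, it is the only obstruction that survives taking multiples and products with polarized $2$-tori. We also show that, for unions of subtori, the orientation condition defining normal crossings symplectic divisors is exactly the condition for all subunions to be homologically smoothable, up to multiples.
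\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{symplectic hypersurface} in a closed symplectic manifold $(X,\om)$ of dimension $2n$ is a closed embedded symplectic submanifold of real codimension $2$, possibly disconnected. Let $[N]=\{1,\dots,N\}$. Following Farajzadeh-Tehrani, McLean, and Zinger \cite{FMZ}, a transverse union $D=\bigcup_{i\in[N]}D_i$ of symplectic hypersurfaces is a simple normal crossings (or \textbf{SNC}) \textbf{symplectic divisor} if each
$$
D_I=\bigcap_{i\in I}D_i,\qquad I\subset[N],
$$
is symplectic and $\om$ induces on it the intersection orientation. Farajzadeh-Tehrani \cite{FT1,FT2} compactified the moduli spaces of pseudo-holomorphic curves relative to such a divisor and developed their deformation theory. That theory takes $D$ as given. Here we use its almost complex structures to study which divisors exist.

\subsection{Effective classes}

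\begin{definition}
A class $a\in H^2(X;\Q)$ is \textbf{effective} if $a=\sum m_i\PD(D_i)$ for some SNC symplectic divisor and some $m_i\in\Q_{\geq0}$. It is \textbf{smoothly effective} if a positive multiple of it is dual to a symplectic hypersurface.
\end{definition}

By Donaldson's theorem \cite{Do}, $[\om]$ is smoothly effective if it is rational; see \cite{BV} for related results in higher codimension. In the other direction, there are three familiar obstructions.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A nonzero effective class has positive volume $\int a\,\om^{n-1}$.
\item An effective class is non-negative on every curve class that has a nonzero Gromov--Witten invariant with a point constraint; compare \cite{Li}.
\item If $n\leq3$, four-dimensional topology applies to $X$ or to $D$. This gives the adjunction formula and the inequalities of Taubes and Liu \cite{Ta,Liu}; see also \cite{Ha}.
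\end{enumerate}
The inequalities in (c) do not extend to symplectic manifolds of higher dimension, even aspherical ones \cite{Wu}.

The basic test case is a \textbf{linear symplectic torus} $T=\R^{2n}/\Z^{2n}$, where $\om$ has constant coefficients. For $n\geq2$, all of its Gromov--Witten invariants of nonzero degree vanish, since it deforms to a K\"ahler torus without compact curves. Thus only (a) remains when $n\geq4$, and we know of no other obstruction in the literature. Complex divisors in a complex torus are much more constrained: by Riemann's bilinear relations, their classes are semi-positive Hermitian forms \cite{BL}.

\subsection{Positivity}

\textit{We first show that the positivity in Riemann's relations is a symplectic phenomenon.} Let $S^1=\R/\Z$ act on $X$ with generating vector field $\xi$. Contraction of invariant forms defines a map
$$
\iota_\xi\colon H^2(X;\R)\longrightarrow H^1(X;\R).
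$$
Up to sign, the value of $\iota_\xi b$ on a loop is the value of $b$ on the torus swept out by that loop.

\begin{theorem}\label{Circle_th}
Suppose $(X,\om)$ is a closed connected symplectic manifold with a free symplectic circle action, and $a$ is an effective class. If $[\om]$ and $a$ vanish on $\pi_2(X)$, then
$$
\iota_\xi\big([\om]+ta\big)\neq0\qquad\forall~t\geq0.
$$
\end{theorem}

No assumption is made on the topology of the divisor or on its position relative to the action.

\begin{example}
Let $(Y,\om_Y)$ be closed and connected, with $[\om_Y]$ rational and zero on $\pi_2(Y)$. Let $E=\C/(\Z+\mfi\Z)$, with its area form $\om_E$. On $(Y\times E,\om_Y+\om_E)$, the class $[\om_Y]+c[\om_E]$, with $c\in\Q$, is effective if and only if $c\geq0$. Necessity is Theorem~\ref{Circle_th}. For sufficiency, use $(H\times E)\cup(Y\times\mathrm{pt})$, where $H$ is a Donaldson hypersurface.
\end{example}

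On a torus, we identify cohomology classes with constant forms, so each $a\in H^2(T;\R)$ has a rank $2r$. The polynomial
$$
q_a(t)=\int_T(\om+ta)^n
$$
has degree at most $r$.

\begin{theorem}\label{Torus_th}
If $a$ is an effective class of rank $2r$ on a linear symplectic torus, then
\begin{equation}\label{Riemann_e}
\deg q_a=r\qquad\text{and}\qquad q_a(t)>0\quad\forall~t\geq0.
\end{equation}
\end{theorem}

For $r=n$, condition \eqref{Riemann_e} says that the segment from $\om$ to $a$ consists of symplectic forms. Equivalently, $\om$ and $a$ tame a common linear complex structure \cite{MNW}.

\begin{corollary}\label{Kahler_cr}
Let $(T,\om)$ be a linear symplectic torus of dimension $2n$.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item Suppose $\om$ is K\"ahler for a linear complex structure. A nonzero rational $(1,1)$-class is effective if and only if a positive multiple of it is dual to a complex hypersurface.
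\item Every symplectic hypersurface $D\subset T$ satisfies $(-1)^{n-1}\chi(D)=K_D^{n-1}\geq0$.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{Circle_th}, we construct holomorphic cylinders through a fixed point off $D$ whose area and conformal length both have order $R$, with $R\to\infty$. They are pieces of log curves with two contact points in symplectic cuts of a cyclic cover of $X$. A cylinder may run extremely close to $D$, so its intersection number with $D$ is not controlled by homology. We use Jensen's formula instead. If the theorem failed, this formula would have a negative term of order $R^2$, while all the other terms are $o(R^2)$.

Producing curves by compactifying a large open set goes back to Gromov \cite{Gr}. Non-compact curves in tame almost complex tori were constructed by Bangert \cite{Ba}, and in other aspherical manifolds in \cite{Ca,Ng,LYY}. What we need in addition is simultaneous control of the base point, the homotopy class, the area, and the conformal length.

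\subsection{Existence}

\textit{We next show that \eqref{Riemann_e} is stably sufficient.} A \textbf{stabilization} of $(T,\om,a)$ is a triple
$$
\Big(T\times E^m,\ \ \om+\sum_{j\in[m]}\mu_j\,\om_{E,j},\ \ a+\sum_{j\in[m]}[\om_{E,j}]\Big),\qquad m\geq0,\quad\mu_j>0,
$$
where $\om_{E,j}$ is the area form of the $j$-th factor.

\begin{theorem}\label{Stable_th}
Let $a\neq0$ be a rational class of rank $2r$ on a linear symplectic torus. The following are equivalent.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item The class $a$ satisfies \eqref{Riemann_e}.
\item Some stabilization of $a$ is smoothly effective.
\item Some stabilization of $a$ is effective.
\end{enumerate}
If $q_a$ has degree $r$, positive coefficients, and simple roots, then $a$ itself is smoothly effective.
\end{theorem}

In particular, the complex numbers that occur as roots of $q_a$, for symplectic hypersurfaces in tori, are exactly those outside $[0,\infty)$. Ample complex hypersurfaces only give roots with negative real part; see Remark~\ref{Complex_rmk}.

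We do not obtain a full classification without stabilization. It remains open here whether a class on a torus with $n\geq4$ can be effective when it has positive volume and satisfies \eqref{Riemann_e}, but $q_a$ has a negative coefficient; compare Remark~\ref{Low_rmk}.

\subsection{The orientation condition}

The orientation condition in the definition of an SNC divisor is what allows a deformation to a pair with a suitable almost complex structure \cite{FMZ}. \textit{Our last result shows that, in the linear model, it is also forced by the existence of smooth representatives.}

\begin{theorem}\label{SNC_th}
Let $D_1,\dots,D_N$ be translates of connected symplectic subtori of codimension $2$ in a linear symplectic torus, meeting transversely. The following are equivalent.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item The union $\bigcup D_i$ is an SNC symplectic divisor.
\item For every nonempty $I\subset[N]$ and all integers $d_i\geq2$, the class $\sum_{i\in I}d_i[D_i]$ is represented by a symplectic hypersurface.
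\item For every $I\subset[N]$, the class $\sum_{i\in I}\PD(D_i)$ is effective.
\end{enumerate}
\end{theorem}

For $n=2$, this reflects the fact that a negative node cannot be smoothed. The theorem gives the corresponding statement for crossings of any order in any dimension.

\section{SNC divisors and circle actions; preliminaries}

For an $\om$-tame almost complex structure $J$, we use the metric $|v|^2=\om(v,Jv)$. A $J$-holomorphic map $u$ is then weakly conformal, and in a holomorphic coordinate $z=s+\mfi\theta$,
$$
u^*\om=|\partial_su|^2\,ds\wedge d\theta=|\partial_\theta u|^2\,ds\wedge d\theta.
$$

\subsection{Potentials}

We use the following consequence of \cite[Thm~2.13]{FMZ}; see \cite[Sec~2.1--2.2]{FT2}. Given an SNC symplectic divisor $D$, the form $\om$ can be deformed through cohomologous symplectic forms to one that tames an almost complex structure $J$ of the following kind. A neighborhood of each $D_i$ is identified with a neighborhood of the zero section in a Hermitian line bundle $\mathcal N_i\to D_i$ with a unitary connection. There, $J$ is multiplication by $\mfi$ on the fibers, and on the horizontal spaces it is the lift of an almost complex structure on $D_i$. By Moser's theorem, we may keep $\om$ fixed and move $D$ by an isotopy instead.

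\begin{lemma}\label{Potential_lm}
Let $a$ be an effective class. There are an $\om$-tame $J$, a smooth closed form $\eta$ representing $a$, a function $\phi\colon X\to[-\infty,0]$, and a point $x$ with $\phi(x)>-\infty$, with the following property. If $u$ is a $J$-holomorphic map from a connected surface whose image contains $x$, then $\phi\circ u$ is locally the sum of a subharmonic function and a smooth function, and
\begin{equation}\label{PL_e}
\Delta(\phi\circ u)\,ds\wedge d\theta\geq-u^*\eta.
\end{equation}
\end{lemma}

\begin{proof}
Write $a=\sum m_i\PD(D_i)$ with $m_i>0$, take $J$ as above, and let $x\notin D$. Choose $\phi_i\leq0$, smooth on $X-D_i$ and equal to $\frac1{2\pi}\log|v|$ at the points $v\in\mathcal N_i$ near $D_i$. Near $D_i$, the form $-2\pi\,d\phi_i\circ J$ is the angular form of the connection, whose differential is pulled back from $D_i$. Hence $\eta_i=d(d\phi_i\circ J)$ extends smoothly over $X$. As currents,
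$$
d(-d\phi_i\circ J)=[D_i]-\eta_i,
$$
so $\eta_i$ represents $\PD(D_i)$.

Away from $u^{-1}(D_i)$, we have $\Delta(\phi_i\circ u)\,ds\wedge d\theta=-u^*\eta_i$. Near a point of $u^{-1}(D_i)$, the map $u$ is a section of the pullback of $\mathcal N_i$, holomorphic with respect to the pullback connection. The set of points near which this section vanishes identically is therefore open and closed, and so is empty. Thus $\phi_i\circ u$ is locally a non-negative multiple of $\log|z|$ plus a smooth function. Set $\phi=\sum m_i\phi_i$ and $\eta=\sum m_i\eta_i$.
\end{proof}

\subsection{Loops of bounded length}

From here through the proof of Theorem~\ref{Circle_th}, $X$ is closed and connected, carries a free symplectic circle action, and satisfies $\om|_{\pi_2(X)}=0$.

\begin{lemma}\label{Orbit_lm}
The class $\iota_\xi[\om]$ is nonzero, and the orbits have infinite order in $\pi_1(X)$.
\end{lemma}

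\begin{proof}
A primitive of $\iota_\xi\om$ would have a critical point, which would be a fixed point. If the $k$-th iterate of an orbit were contractible, then $k$ times any swept torus would be homologous to a sphere. This would give $\iota_\xi[\om]=0$.
\end{proof}

By the Hurewicz theorem, the lift of $\om$ to the universal cover $\wt X$ has a primitive $\lambda$. Fix a metric on $X$ and lift it to $\wt X$.

\begin{lemma}\label{Short_lm}
Let $\Omega$ be a closed $2$-form on $X$ with $\Omega|_{\pi_2(X)}=0$ and $\iota_\xi[\Omega]=0$. For every $L>0$ there is a constant $C_L$ with the following properties.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item If $\beta$ is a loop in $\wt X$ of length $\ell\leq L$, then $|\int_\beta\lambda|\leq C_L\ell^2$.
\item If $v\colon[s_1,s_2]\times S^1\to X$ is a cylinder whose boundary loops have length at most $L$ and are freely homotopic to an orbit, then $|\int v^*\Omega|\leq C_L$.
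\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integral is the symplectic area of any spanning disk, so it is invariant under deck transformations. We may thus assume that $\beta$ lies in a compact set depending only on $L$. This bounds the integral by a multiple of $\ell$. For small $\ell$, a geodesic cone gives the quadratic bound.

(2) Let $\mathcal L$ be the space of Lipschitz loops freely homotopic to an orbit. A loop in $\mathcal L$ is a map $w\colon S^1\times S^1\to X$, and after a homotopy $w(0,\theta)=\theta\cdot w(0,0)$. Then $w$ agrees on the $1$-skeleton with the swept torus $(s,\theta)\mapsto\theta\cdot w(s,0)$. Their classes differ by a sphere, so $\int w^*\Omega=0$. Consequently, there is a function $\mathcal A\colon\mathcal L\to\R$ with
$$
\int v^*\Omega=\mathcal A\big(v(s_2,\cdot)\big)-\mathcal A\big(v(s_1,\cdot)\big).
$$
It is unchanged when a loop is reparametrized with constant speed. By the Arzel\`a--Ascoli theorem, every constant speed loop in $\mathcal L$ of length at most $L$ is $C^0$-close to one of finitely many such loops. Short geodesics join the two by a cylinder of bounded area. Hence $\mathcal A$ is bounded on loops of length at most $L$.
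\end{proof}

\section{Long cylinders and positivity}

The main step in the proof of Theorem~\ref{Circle_th} is the following statement.

\begin{proposition}\label{Cylinder_prp}
Suppose the period group of $\iota_\xi\om$ is $\Z$. For every $\om$-tame $J$ and every $x\in X$, there is $\kappa>0$ such that, for every sufficiently large integer $R$, there is a $J$-holomorphic map
$$
u\colon[-\kappa R,\kappa R]\times S^1\longrightarrow X,\qquad u(0,0)=x,\qquad\int u^*\om\leq4R,
$$
whose loops $u(s,\cdot)$ are freely homotopic to an orbit.
\end{proposition}

\subsection{Log curves in symplectic cuts}

Let $\wh X\to X$ be the connected infinite cyclic cover on which $\iota_\xi\om=-dh$. The function $h\colon\wh X\to\R$ is a proper submersion, and a generator of the deck group adds $1$ to it. Since $\iota_\xi\om$ vanishes along the orbits, the action lifts to a free Hamiltonian action on $\wh X$. Normalize $h$ to vanish at a lift $\wh x$ of $x$. Put $P=h^{-1}(0)$ and $B=P/S^1$.

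For $b>0$, let $Z_b$ be the symplectic cut \cite{Le} of $\wh X$ at the levels $\pm b$. It is an $S^2$-bundle over $B$, and
$$
Z_b=B_-\sqcup\{|h|<b\}\sqcup B_+,
$$
where $B_\pm$ are symplectic hypersurfaces. The function $h$ extends smoothly to $Z_b$. The fiber class $F$ satisfies $\om(F)=2b$, $c_1(F)=2$, and $F\cdot B_\pm=1$.

\begin{lemma}\label{Sphere_lm}
For every tame almost complex structure on $Z_b$, there is a holomorphic sphere of class $F$ through every point.
\end{lemma}

\begin{proof}
By Lemma~\ref{Orbit_lm}, the map $\pi_2(P)\to\pi_2(B)$ is onto. Therefore, the reduced form $\om_B$ vanishes on $\pi_2(B)$, and $\om(\pi_2(Z_b))=2b\Z$. So holomorphic spheres of class $F$ are simple and cannot bubble. For a regular almost complex structure, their moduli space with one marked point is a closed manifold of dimension $2n$. The cuts form a smooth family in $b$. By the usual cobordism argument \cite[Ch~3, 5, 7]{MS}, the mod $2$ degree of the evaluation map depends neither on the almost complex structure nor on $b$.

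For small $b$, the equivariant coisotropic neighborhood theorem identifies $Z_b$ with $P\times_{S^1}S^2$, with the form induced by $\om_B+d(h\alpha)$ for a connection $\alpha$ on $P$. Take the standard complex structure on the fibers and the horizontal lift of an $\om_B$-tame structure. This is tame for small $b$, and the projection to $B$ is holomorphic. Hence the spheres of class $F$ are exactly the fibers. They are regular, since the linearized operator preserves $TS^2$ and induces the standard $\bar\partial$-operator on the trivial normal bundle. So the degree is $1$. The claim follows for regular structures, and for all others by Gromov compactness.
\end{proof}

Let $R$ be a positive integer. Choose a tame $J_R$ on $Z_{R+1}$ that preserves $TB_\pm$ and equals the lift of $J$ on $\{|h|\leq R+\frac12\}$. Using deck transformations, we choose $J_R$ on the two caps $\{R\leq\pm h\leq R+1\}$ independently of $R$. Then $|dh|$ is bounded independently of $R$. \textit{Below, $C$ denotes constants independent of $R$ and $L$, and $C_L$ denotes constants independent of $R$.}

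Take a $J_R$-holomorphic sphere of class $F$ through $\wh x$. By positivity of intersections, it meets each of $B_\pm$ exactly once, transversely. Removing these two points, we obtain
$$
u\colon\R\times S^1\longrightarrow\{|h|<R+1\}\subset\wh X,\qquad u(0,0)=\wh x,\qquad\int u^*\om=2R+2\leq4R,
$$
with the end $s\to-\infty$ at $B_-$. Its loops are freely homotopic to a meridian of $B_-$, which is an orbit. The function $H=h\circ u$ satisfies
\begin{equation}\label{Dirichlet_e}
|\nabla H|\leq C|\partial_su|,\qquad\int|\nabla H|^2\leq CR.
\end{equation}
It remains to show that a long piece of $u$ avoids the caps.

\subsection{Confinement}

\begin{lemma}\label{Finger_lm}
Let $U\subset\R\times S^1$ be an embedded closed disk and $L>0$. The interval
$$
\mathcal I=\Big\{y\in[-R,R]\colon\ \max_{\partial U}H<y<\max_UH\Big\}
$$
has length at most $C_L+CR/L$. The same holds with $-H$ in place of $H$.
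\end{lemma}

\begin{proof}
For $y\in\mathcal I$, let $U_y=U\cap\{H\geq y\}$ and $A(y)=\int_{U_y}u^*\om$. The function $A$ is positive and non-increasing. If $y$ is a regular value, $U_y$ is a compact subsurface in the interior of $U$; let $\ell(y)$ be the length of $u|_{\partial U_y}$. By \eqref{Dirichlet_e} and the coarea formula,
$$
\ell(y)\leq-CA'(y)\qquad\text{for almost every }y.
$$
Hence the set where $\ell>L$ has measure at most $CR/L$.

Suppose $\ell(y)\leq L$. The map $u|_U$ lifts to $\wt X$, and on the level $h=y$ the metric is the one lifted from $X$. Stokes' theorem and Lemma~\ref{Short_lm}(1), applied to each component of $\partial U_y$, give $A(y)\leq C_L\ell(y)^2$. So, at almost every such $y$,
$$
\sqrt{A(y)}\leq\sqrt{C_L}\,L\qquad\text{and}\qquad-\big(\sqrt A\,\big)'(y)\geq\frac1{2C\sqrt{C_L}}.
$$
Since $\sqrt A$ is monotone and positive, these $y$ form a set of measure at most $2CC_LL$. The argument for $-H$ is identical.
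\end{proof}

\begin{proof}[Proof of Proposition~\ref{Cylinder_prp}]
Let $\ov H(s)=\int_{S^1}H(s,\theta)\,d\theta$. By \eqref{Dirichlet_e} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Mean_e}
|\ov H(s)-\ov H(0)|\leq C\sqrt{R|s|}.
\end{equation}
Fix a point $z=(s,\theta)$. By the Poincar\'e inequality, the $W^{1,2}$-norm of $H-\ov H(s)$ on $[s-1,s+1]\times S^1$ is at most $C\sqrt R$. Apply Fubini's theorem in polar coordinates and the one-dimensional Sobolev inequality. We get a disk $U$ centered at $z$, of radius between $1/8$ and $1/4$, with
$$
|H-\ov H(s)|\leq C\sqrt R\qquad\text{on }\partial U.
$$
Since $|H|<R+1$, Lemma~\ref{Finger_lm} gives
$$
|H(z)-\ov H(s)|\leq C\sqrt R+C_L+CR/L+2.
$$
Choose $L$ large, and then $R$ large, so that the right-hand side is at most $R/4$. As $H(0,0)=0$, we get $|\ov H(0)|\leq R/4$. By \eqref{Mean_e}, there is $\kappa>0$, independent of $R$, such that $|H|\leq R$ for $|s|\leq\kappa R$. This part of $u$ projects to a $J$-holomorphic cylinder in $X$.
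\end{proof}

\subsection{Jensen's formula}

\begin{proof}[Proof of Theorem~\ref{Circle_th}]
The case $t=0$ is Lemma~\ref{Orbit_lm}. Suppose that $\iota_\xi(a+c[\om])=0$ for some $c>0$. Since $a$ is rational, the period group of $\iota_\xi\om$ is infinite cyclic. After rescaling $\om$ and $c$, we may assume it is $\Z$. Take $J,\eta,\phi,x$ from Lemma~\ref{Potential_lm}, and put
$$
\Omega=\eta+c\,\om.
$$
This form satisfies the hypotheses of Lemma~\ref{Short_lm}. Let $u\colon\Sigma\to X$ be the cylinder of Proposition~\ref{Cylinder_prp}, where $\Sigma=[-S,S]\times S^1$ and $S=\kappa R\geq1$. Pointwise, $|u^*\eta|$ and $|u^*\Omega|$ are at most $Cu^*\om$.

Let $G$ be the Dirichlet Green function of $\Sigma$ with pole at the origin, so $-\Delta G=\delta_0$. Let $w$ solve $-\Delta w\,ds\wedge d\theta=u^*\eta$ with $w|_{\partial\Sigma}=0$. By \eqref{PL_e}, the function $\phi\circ u-w$ is subharmonic, and it is non-positive on $\partial\Sigma$. Therefore,
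\begin{equation}\label{Jensen_e}
\phi(x)\leq w(0)=\int_\Sigma G\,u^*\eta.
\end{equation}
The function
$$
\frac S2-\frac1{2\pi}\log|2\sinh\pi z|=\frac{S-|s|}2-\frac1{2\pi}\log\big|1-e^{-2\pi(|s|+\mfi\theta)}\big|
$$
has the same Laplacian as $G$ and is bounded on $\partial\Sigma$ independently of $S$. By the maximum principle,
$$
G=\frac{S-|s|}2+G_0,\qquad|G_0|\leq C\Big(1+\log^+\frac1{4|z|}\Big),
$$
where $|z|$ is the distance to the origin. Thus \eqref{Jensen_e} reads $\phi(x)\leq-cI_1+I_2+I_3$, with
$$
I_1=\int_\Sigma\frac{S-|s|}2\,u^*\om,\qquad I_2=\int_\Sigma\frac{S-|s|}2\,u^*\Omega,\qquad I_3=\int_\Sigma G_0\,u^*\eta.
$$
We estimate these terms using a new parameter $L>0$.

\smallskip\noindent
(i) Let $\ell(s)$ be the length of $u(s,\cdot)$. Then $\ell(s)^2\leq\int_{S^1}|\partial_\theta u|^2d\theta$. These loops are not contractible, so $\ell(s)\geq\ell_0$ for a constant $\ell_0>0$ depending only on the metric. Hence
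$$
I_1\geq\ell_0^2\kappa^2R^2/2.
$$

\noindent
(ii) By Fubini's theorem,
$$
I_2=\frac12\int_0^S\Big(\int_{[-\sigma,\sigma]\times S^1}u^*\Omega\Big)d\sigma.
$$
The inner integral is always at most $CR$. By Lemma~\ref{Short_lm}(2), it is at most $C_L$ if both $\ell(\sigma)$ and $\ell(-\sigma)$ are at most $L$. Since $\int\ell(s)^2ds\leq4R$, the remaining $\sigma$ have measure at most $4R/L^2$. Hence
$$
I_2\leq C_LR+CR^2/L^2.
$$

\noindent
(iii) For $\rho\leq1/4$, let $A(\rho)$ be the area of $u$ on $\{|z|\leq\rho\}$, and let $l(\rho)$ be the length of its boundary. If $l(\rho)\leq L$, then $A(\rho)\leq C_Ll(\rho)^2$ by Lemma~\ref{Short_lm}(1). Otherwise, $A(\rho)\leq4R\leq4R\,l(\rho)^2/L^2$. By the Cauchy--Schwarz inequality, $l(\rho)^2\leq2\pi\rho A'(\rho)$. Therefore,
$$
\int_\Sigma\log^+\frac1{4|z|}\,u^*\om=\int_0^{1/4}A(\rho)\frac{d\rho}\rho\leq\Big(C_L+\frac{4R}{L^2}\Big)8\pi R,
$$
and so $I_3\leq C_LR+CR^2/L^2$.

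\smallskip
Combining the three estimates, we get
$$
\phi(x)\leq\Big(\frac C{L^2}-\frac{c\,\ell_0^2\kappa^2}2\Big)R^2+C_LR.
$$
Fix $L$ so that the coefficient of $R^2$ is negative, and let $R\to\infty$. This contradicts $\phi(x)>-\infty$.
\end{proof}

\subsection{Linear tori}

\begin{proof}[Proof of Theorem~\ref{Torus_th}]
Being an SNC symplectic divisor is an open condition on the symplectic form. So $a$ is effective for every constant form $\om'$ close to $\om$.

Suppose $\om+ta$ has a null vector $v\neq0$ for some $t>0$. Let $v'$ be a rational vector close to $v$, and let $f$ be a covector of bounded norm with $f(v')=1$. The form
$$
\om'=\om-f\wedge\iota_{v'}(\om+ta)
$$
is close to $\om$ and satisfies $\iota_{v'}(\om'+ta)=0$. Translation along the primitive lattice vector in the direction of $v'$ is a free circle action preserving $\om'$. This contradicts Theorem~\ref{Circle_th}. Hence $q_a>0$ on $[0,\infty)$.

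The coefficient of $t^r$ in $q_a$ is therefore non-negative, for $\om$ and for all nearby constant forms. It is a fixed nonzero multiple of the Pfaffian of $\om|_{\ker a}$, which we take to be $1$ if $\ker a=0$. The Pfaffian takes both signs near each of its zeros. So this coefficient is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Kahler_cr}]
(1) We have $q_a(t)=q_a(0)\prod(1+t\lambda_i)$, where $\lambda_i\in\R$ are the eigenvalues of the Hermitian form $a$ relative to $\om$. If $a$ is effective, then all $\lambda_i\geq0$. A nonzero rational semi-positive class is pulled back from an ample class on a quotient abelian variety. By the theorems of Lefschetz and Bertini, a multiple of it is dual to a smooth complex hypersurface, which is symplectic. Conversely, the class of any complex hypersurface is semi-positive \cite{BL}.

(2) With $a=\PD(D)$, we have $c(TD)=(1+a|_D)^{-1}$. Both numbers thus equal $\int_Ta^n$, the coefficient of $t^n$ in $q_a$.
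\end{proof}

\section{Construction of symplectic hypersurfaces}

\subsection{Smoothing unions of subtori}

Let $p_i\colon T\to E$, $i\in[N]$, be surjective homomorphisms of real tori, with $N\geq1$. Put
$$
a_i=p_i^*\om_E=\frac\mfi2\,dp_i\wedge d\bar p_i,\qquad a_I=\bigwedge_{i\in I}a_i.
$$
We call $I\subset[N]$ \textbf{independent} if $a_I\neq0$. Equivalently, $p_I=(p_i)_{i\in I}\colon T\to E^I$ is onto.

\begin{proposition}\label{Smoothing_prp}
Suppose $a_I\wedge\om^{n-|I|}>0$ for every independent $I$. For all integers $d_i\geq2$, the class $\sum d_ia_i$ is dual to a symplectic hypersurface.
\end{proposition}

The proof combines two known devices. Lemma~\ref{Form_lm} is a flat version of the deformation in \cite{FMZ}. Lemma~\ref{Section_lm} uses a degeneration of the type introduced by Viro; see \cite{Mi}.

Choose meromorphic functions $f_i=\sigma_i^1/\sigma_i^0$ on $E$ of degree $d_i$ with simple zeros and poles. Here $\sigma_i^0,\sigma_i^1$ are sections, without common zeros, of a line bundle $\mathcal O_i$ of degree $d_i$. Let $\mathcal S_i\subset E$ be the set of zeros and poles of $f_i$, and define
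$$
I(z)=\{i\in[N]\colon p_i(z)\in\mathcal S_i\}\qquad\forall~z\in T.
$$
If $I$ is dependent, then $p_I(T)$ is a proper subtorus of $E^I$, and a generic translate of a finite set misses it. After translating the $f_i$, we may therefore choose neighborhoods $U_i\supset\mathcal S_i$ such that
$$
I'(z)=\{i\in[N]\colon p_i(z)\in U_i\}\supset I(z)
$$
is independent for every $z$. Let $\mathcal C_z$ be the complex span of the covectors $dp_i$, $i\in I(z)$.

\begin{lemma}\label{Form_lm}
There is a symplectic form $\om'$, joined to $\om$ by a path of cohomologous symplectic forms, such that
$$
\mfi\,\zeta\wedge\bar\zeta\wedge\om'^{\,n-1}>0\qquad\forall~z\in T,\quad\zeta\in\mathcal C_z-\{0\}.
$$
\end{lemma}

\begin{proof}
For a form $\beta$ of mixed degree, let $\langle\beta\rangle$ be its top-degree part divided by $\om^n$. Put $\om_\delta=\om-\delta\sum a_i$ and $v_K=\langle a_K\wedge e^{\om_\delta}\rangle$. Fix $\delta>0$ so small that $v_K>0$ for all independent $K$. For functions $k_i\geq0$ on $T$, with $k_K=\prod_{i\in K}k_i$, we have
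\begin{equation}\label{Expand_e}
e^{\om_\delta+\sum k_ia_i}=\sum_Kk_K\,a_K\wedge e^{\om_\delta}.
\end{equation}
In particular, $\om_\delta+\sum k_ia_i$ is nondegenerate.

Given $\Lambda>0$, take $k_i$ to be the pullback by $p_i$ of a smooth non-negative function on $E$ that is supported in $U_i$, has integral $\delta$, and equals $\Lambda$ on $\mathcal S_i$. Let $\om'=\om_\delta+\sum k_ia_i$. This form is closed and cohomologous to $\om=\om_\delta+\sum\delta a_i$. By \eqref{Expand_e}, the segment between them is symplectic.

Consider the Hermitian matrix
$$
Q_{ij}=\Big\langle\frac\mfi2\,dp_i\wedge d\bar p_j\wedge e^{\om'}\Big\rangle(z),\qquad i,j\in I(z).
$$
Its diagonal entries are positive. For $i\neq j$, let $w_{ij}$ be the sum of $k_K(z)$ over $K\subset I'(z)-\{i,j\}$. Only these $K$ contribute to $Q_{ij}$ in \eqref{Expand_e}. For each of them, $K\cup\{i,j\}$ is independent, and $K\cup\{j\}$ contributes $\Lambda k_Kv_{K\cup\{i,j\}}$ to $Q_{ii}$. Thus
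$$
|Q_{ij}|\leq Cw_{ij},\qquad Q_{ii}\geq C^{-1}\Lambda w_{ij},
$$
with $C$ independent of $z$ and $\Lambda$. For large $\Lambda$, the matrix is strictly diagonally dominant, hence positive definite.
\end{proof}

Choose real numbers $\nu(K)$, $K\subset[N]$, that are linearly independent over $\Q$. For $\tau>0$, define a section of $\bigotimes p_i^*\mathcal O_i$ by
$$
\sigma_\tau=\sum_{K\subset[N]}\tau^{\nu(K)}\prod_{i\in K}p_i^*\sigma_i^1\prod_{i\notin K}p_i^*\sigma_i^0.
$$

\begin{lemma}\label{Section_lm}
Suppose $\tau_j\to0$, $z_j\to z$, and $\sigma_{\tau_j}(z_j)=0$. After passing to a subsequence, the covectors $\zeta_j=d\sigma_{\tau_j}(z_j)$, computed in a trivialization near $z$, are nonzero, and $\zeta_j/|\zeta_j|$ converges to an element of $\mathcal C_z$.
\end{lemma}

\begin{proof}
Let $I=I(z)$. For $i\in I$, let $w_i$ be whichever of $(f_i\circ p_i)^{\pm1}$ vanishes at $z$. Near $z$, the covector $dw_i$ is a nonzero complex multiple of $dp_i$. For $i\notin I$, the function $f_i\circ p_i$ is finite and nonzero near $z$. In a suitable trivialization,
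$$
\sigma_\tau=\sum_{K\subset I}g_Kw^K,\qquad w^K=\prod_{i\in K}w_i,
$$
where $g_K$ is a sum of distinct powers of $\tau$, each multiplied by a nonvanishing smooth function. Let $\mu(K)$ be the least exponent occurring in $g_K$. For small $\tau$, uniformly near $z$,
$$
C^{-1}\tau^{\mu(K)}\leq|g_K|\leq C\tau^{\mu(K)},\qquad|dg_K|\leq C\tau^{\mu(K)}.
$$
The numbers $\mu(K)$ are values of $\nu$ on distinct sets, so they are independent over $\Q$.

Evaluate everything at $(\tau_j,z_j)$, and put $m_j=\max_K|g_Kw^K|>0$. Passing to a subsequence, we may assume $g_Kw^K/m_j\to b_K$. The $b_K$ are not all zero, and $\sum b_K=0$. We claim that
\begin{equation}\label{Claim_e}
\sum_{K\ni i}b_K\neq0\qquad\text{for some }i\in I.
\end{equation}
Otherwise, the vectors $(1,\mathbf 1_K)\in\Z\times\Z^I$ with $b_K\neq0$ are linearly dependent, so they satisfy a nontrivial relation with integer coefficients $n_K$. Then
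$$
\prod_K\big(g_Kw^K/m_j\big)^{n_K}=\prod_Kg_K^{n_K}.
$$
The left-hand side has a finite nonzero limit. The right-hand side has absolute value comparable to $\tau_j^{\sum n_K\mu(K)}$, which tends to $0$ or $\infty$. This proves \eqref{Claim_e}.

Finally,
$$
\zeta_j=\sum_{i\in I}A_i\,dw_i+O(m_j),\qquad A_i=\sum_{K\ni i}g_Kw^{K-\{i\}}.
$$
By \eqref{Claim_e}, some $w_iA_i/m_j$ has a nonzero limit. Since $w_i\to0$, we get $\max_i|A_i|/m_j\to\infty$. The covectors $dw_i$ are linearly independent at $z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Smoothing_prp}]
By the two lemmas and the compactness of $T$, for small $\tau$ we have
$$
\mfi\,d\sigma_\tau\wedge d\bar\sigma_\tau\wedge\om'^{\,n-1}>0
$$
at every zero of $\sigma_\tau$. Thus the zero set is cut out transversely and is $\om'$-symplectic. With its symplectic orientation, it is dual to $c_1(\bigotimes p_i^*\mathcal O_i)=\sum d_ia_i$. Moser's theorem carries it to a homologous $\om$-symplectic hypersurface.
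\end{proof}

\begin{proof}[Proof of Theorem~\ref{SNC_th}]
Each $D_i$ is a fiber of a homomorphism $p_i\colon T\to E$ with $a_i=\PD(D_i)$. By transversality, $D_I\neq\emptyset$ if and only if $I$ is independent. In that case $D_I$ is a union of parallel subtori, and with the intersection orientation,
$$
\int_{D_I}\om^{n-|I|}=\int_Ta_I\wedge\om^{n-|I|}.
$$
So (1) is equivalent to the hypothesis of Proposition~\ref{Smoothing_prp}. Applying that proposition to subcollections gives (2), which implies (3).

Assume (3), and let $I$ be independent. The class $a=\sum_{i\in I}a_i$ has rank $2|I|$. The coefficient of $t^{|I|}$ in $q_a$ is a positive multiple of the integral above, and it is positive by Theorem~\ref{Torus_th}. This gives (1).
\end{proof}

\subsection{Principal minors and stabilization}

Let $a$ be a rational class of rank $2r>0$ with $\deg q_a=r$. Then $W=\ker a\subset\R^{2n}$ is a rational $\om$-symplectic subspace. Identify $\R^{2n}/W$ with the $\om$-orthogonal complement of $W$.

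We use the classical normal form for a pair of real alternating forms, one of which is nondegenerate; see \cite{FMMX}. It gives linear coordinates on this complement, and a real $r\times r$ matrix $M$, with
\begin{equation}\label{Normal_e}
a=\sum_idx_i\wedge dy_i,\qquad\om=\sum_{i,j}M_{ij}\,dx_i\wedge dy_j.
\end{equation}
By a linear change of $x$ and the dual change of $y$, we can replace $M$ by any similar matrix. With $a_i=dx_i\wedge dy_i$, we have on $\R^{2n}$
\begin{equation}\label{Det_e}
\Big(\om+\sum t_ia_i\Big)^n=\frac{\det\big(M+\mathrm{diag}(t_1,\dots,t_r)\big)}{\det M}\;\om^n.
\end{equation}
In particular, $q_a(t)$ is a constant multiple of the monic polynomial $\det(t+M)$.

A real square matrix is a \textbf{P-matrix} if all of its principal minors are positive. It is \textbf{cyclic} if its minimal and characteristic polynomials agree.

\begin{lemma}\label{P_lm}
If $M$ is similar to a P-matrix, then $a$ is smoothly effective.
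\end{lemma}

\begin{proof}
Choose \eqref{Normal_e} with $M$ a P-matrix. By \eqref{Det_e}, $a_I\wedge\om^{n-|I|}>0$ for all $I\subset[r]$. These inequalities are open conditions on the covectors $dx_i,dy_i$ on $\R^{2n}/W$. Rational Darboux bases for $a$ are dense among all Darboux bases: apply the symplectic Gram--Schmidt process to a rational approximation. So we may assume that the $x_i,y_i$ are rational, while keeping the inequalities and the identity $a=\sum a_i$.

For a suitable integer $k>0$, the maps $p_i=k(x_i+\mfi y_i)$ descend to surjective homomorphisms $T\to E$. Proposition~\ref{Smoothing_prp} shows that $2k^2a$ is dual to a symplectic hypersurface.
\end{proof}

The next lemma is essentially due to Hershkowitz \cite{He}.

\begin{lemma}\label{Companion_lm}
If $M$ is cyclic and $\det(t+M)$ has positive coefficients, then $M$ is similar to a P-matrix.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, we have $\det(t+M-\epsilon)=t^r+c_1t^{r-1}+\dots+c_r$ with all $c_k>0$. Let $M'$ have first row $(c_1,\dots,c_r)$, entries $-1$ just below the diagonal, and zeros elsewhere. Its principal minor on $[k]$ is $c_k$, and its minors on all other nonempty index sets vanish. Thus $M'$ is cyclic and has the same characteristic polynomial as $M-\epsilon$, so the two are similar. The principal minor of $M'+\epsilon$ on a set $K$ is
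$$
\sum_{K'\subset K}\epsilon^{|K-K'|}\det M'_{K'K'}\geq\epsilon^{|K|}>0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Stable_th}]
A matrix with simple eigenvalues is cyclic, so the last statement follows from Lemmas~\ref{P_lm} and~\ref{Companion_lm}.

Clearly (2) implies (3). A stabilization increases the rank by $2m$ and multiplies $q_a$ by a positive multiple of $\prod(\mu_j+t)$. So (3) implies (1), by Theorem~\ref{Torus_th}.

Assume (1). Up to similarity, $M$ is a direct sum of cyclic blocks $M_k$. Each polynomial $\det(t+M_k)$ is monic and has no root in $[0,\infty)$. By P\'olya's theorem \cite[Thm~56]{HLP}, its product with $(1+t)^{m_k}$ has positive coefficients for large $m_k$. The same then holds for
$$
\det(t+M_k)\prod_{j\in[m_k]}(t+\mu_{kj})
$$
if the $\mu_{kj}$ are close to $1$. Choose them distinct from each other and from the eigenvalues of $M_k$. Then $M_k\oplus\mathrm{diag}(\mu_{kj})_j$ is cyclic, so it is similar to a P-matrix by Lemma~\ref{Companion_lm}.

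The direct sum of these matrices is the matrix \eqref{Normal_e} of the stabilization with parameters $\mu_{kj}$. A direct sum of P-matrices is a P-matrix, so Lemma~\ref{P_lm} gives (2).
\end{proof}

\begin{remark}\label{Complex_rmk}
Suppose $a$ is a K\"ahler class for a linear complex structure $J$ tamed by $\om$. Write $\om=a(A\,\cdot,\cdot)$. Then $a(Av,Jv)>0$ for all $v\neq0$, so the eigenvalues of $A$ have positive real part. The roots of $q_a$ are their negatives. Theorem~\ref{Stable_th} allows any non-real root, so it produces hypersurfaces in classes that are not K\"ahler for any tame linear complex structure.
\end{remark}

\begin{remark}\label{Low_rmk}
Stabilization cannot be omitted from Theorem~\ref{Stable_th}, even for classes of positive volume. If $n=3$, each component of a symplectic hypersurface $D\subset T$ is minimal and is neither rational nor ruled, because $\om$ vanishes on spheres. Since $K_D=a|_D$, the inequalities $K_D\cdot\om\geq0$ and $K_D^2\geq0$ of \cite{Ta,Liu} show that $q_a$ has no negative coefficient. By \eqref{Normal_e}, there are pairs $(\om,a)$ with $q_a$ proportional to $1+t-t^2+t^3$. Such a class is not smoothly effective, but some stabilization of it is.
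\end{remark}

\end{document}
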